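# The parabolic $E_k$ action on the toroidified 4-sphere: a short proof by inner derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sati and Voronov proved that, for every $k\ge3$, a maximal parabolic subalgebra of the split Lie algebra of type $E_k$ acts on the Sullivan minimal model of $\mathrm{Map}^0(T^k,S^4)/\!/T^k$. We prove the same theorem, with the same formulas, without their case-by-case verification. The Levi factor acts by change of basis and rescaling. The one remaining Chevalley generator is a commutator with the differential. All the nontrivial relations then follow from one inequality on weights.

## 1. Introduction

Let $\mathrm{Map}^0(T^k,S^4)$ be the space of null-homotopic maps from the $k$-torus to the 4-sphere. Its homotopy quotient by translations is the *toroidification* $\mathcal T^kS^4$. The main theorem of Sati and Voronov [SV, Theorem 4.6] gives an explicit action of a parabolic Lie algebra $\mathfrak p_k$ of type $E_k$ on the minimal model $(M,d)$ of this space. For $k\ge9$, the algebra $\mathfrak p_k$ is infinite-dimensional.

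**The known proof.** The only proof I know of is the original one. It consists of two verifications.

1. Each Chevalley generator is shown to commute with $d$ on each generator of $M$. Some cases are settled by weights and the others by computation. The authors call this "straightforward, though tedious" and print representative cases.
2. The relations of $\mathfrak p_k$ are checked family by family. The Serre relations for adjacent nodes are obtained by comparing weights of generators of $M$. The other relations among the Chevalley generators are computed directly, again in representative cases.

The model $M$ is identified in [SV, Theorem 2.6] by an adjunction, extending the case $k=1$ of [VB]. The algebraic construction and its adjunction are developed further in [GSS].

**What is new.** Two observations replace the two verifications.

1. The exceptional Chevalley generator is an inner derivation:
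$$e_k=[\,d,\ \partial/\partial u\,],$$
where $u$ is a degree-one generator of $M$. It therefore commutes with $d$ because $d^2=0$. The other generators commute with $d$ by naturality.
2. All these operators lie in one Lie algebra whose weights have squared length at most $2$. Every nontrivial relation has a weight of squared length at least $4$, so these relations all hold at once.

The only computation left in $M$ is to read off the coefficient of $u$ in the differential. The proof also shows that the nilradical acts by null-homotopic derivations (Corollary 2).

Section 3 proves the theorem for all $k\ge3$ simultaneously. It includes the presentation of $\mathfrak p_k$, which [SV] uses without proof. Section 4 derives the model $M$ from classical rational homotopy theory, so no result of [SV] is assumed.

**Borrowed ideas.** Derivations $[d,\iota]$ come from Cartan's formula and are Sullivan's inner derivations [Su]. Bounding the length of a root is a standard Kac–Moody technique [K]. The three-index and six-index weights below are familiar from supergravity [CJLP, DHN]. The exponential in Section 4 is the Mathai–Quillen–Kalkman device [MQ, Kal]. Expanding a map in the torus coordinates, as we do there, is also the idea behind the adjunction in [SV].

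## 2. Statement

We work over $\mathbb R$. Brackets of derivations are graded commutators.

### The algebra $M$

Let $W$ have basis $s_1,\dots,s_k$, and let $w_1,\dots,w_k$ be the dual basis. For $I=\{i_1<\dots<i_p\}$, put $s_I=s_{i_1}\cdots s_{i_p}\in\Lambda W$. Let $M$ be the free graded-commutative algebra on
$$V=W^*\ \oplus\ (\Lambda^{\le3}W)\,g_4\ \oplus\ (\Lambda^{\le6}W)\,g_7,\qquad \deg w_i=2,\quad \deg s_Ig_n=n-|I|.$$
Throughout, $n\in\{4,7\}$, and $s_Ig_n$ means $0$ when $|I|\ge n$.

We also write $s_i$ for the derivation of degree $-1$ that kills $W^*$ and acts on the other two summands by left multiplication. These derivations anticommute. The differential is the unique derivation satisfying
$$dw_i=0,\qquad dg_4=\sum_i w_i\,s_ig_4,\qquad dg_7=-\tfrac12g_4^2+\sum_iw_i\,s_ig_7,\qquad [d,s_i]=0.\tag{1}$$

Explicitly, $d=d_0+\tau$, where
$$\tau=\sum_iw_is_i,\qquad d_0w_i=d_0(s_Ig_4)=0,\qquad d_0(s_Ig_7)=-\tfrac12(-1)^{|I|}s_I(g_4^2).\tag{2}$$
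The last formula also holds for $|I|\ge7$: its right side then vanishes, because a product of two generators has degree at least $2$. Hence $[d_0,s_i]=0$. We have $d_0^2=\tau^2=[d_0,\tau]=0$, so $d^2=0$.

The differential is quadratic on $V$. List the $w_i$ first, then the $s_Ig_4$ by increasing degree, then the $s_Ig_7$ by increasing degree. The differential of each generator involves only earlier ones. Thus $M$ is a minimal Sullivan algebra.

Let $\operatorname{Der}M$ be the Lie algebra of degree-zero derivations commuting with $d$. Such a derivation is *linear* if it preserves $V$.

### The Lie algebra $\mathfrak p_k$

Let $k\ge3$, and let $\mathfrak h$ have basis $h_0,\dots,h_k$. Define a basis $\varepsilon_0,\dots,\varepsilon_k$ of $\mathfrak h^*$, and a bilinear form on $\mathfrak h^*$, by requiring both matrices $\varepsilon_a(h_b)$ and $(\varepsilon_a,\varepsilon_b)$ to equal $\operatorname{diag}(-1,1,\dots,1)$. Put
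$$\begin{aligned}
\alpha_i&=\varepsilon_i-\varepsilon_{i+1},&\alpha_i^\vee&=h_i-h_{i+1}\qquad(1\le i<k),\\
\alpha_k&=\varepsilon_0-\varepsilon_1-\varepsilon_2-\varepsilon_3,\qquad&\alpha_k^\vee&=h_0-h_1-h_2-h_3.
\end{aligned}$$
Then $c_{ij}=(\alpha_i,\alpha_j)$ is the Cartan matrix of type $E_k$. In particular, $c_{ii}=2$, and $c_{ij}\le0$ for $i\ne j$.

The Lie algebra $\mathfrak g_k$ is generated by $\mathfrak h$ and $e_1,\dots,e_k,f_1,\dots,f_k$, subject to
$$[h,h']=0,\quad[h,e_i]=\alpha_i(h)e_i,\quad[h,f_i]=-\alpha_i(h)f_i,\quad[e_i,f_i]=\alpha_i^\vee\tag{R1}$$
for $h,h'\in\mathfrak h$, and, for $i\ne j$,
$$[e_i,f_j]=0,\qquad(\operatorname{ad}e_i)^{1-c_{ij}}e_j=0,\qquad(\operatorname{ad}f_i)^{1-c_{ij}}f_j=0.\tag{R2}$$
The parabolic $\mathfrak p_k\subset\mathfrak g_k$ is the subalgebra generated by all these generators except $f_k$.

**Theorem 1** (Sati–Voronov). *Let $k\ge3$. The algebra $M$ is the Sullivan minimal model of $\mathcal T^kS^4$. There is a homomorphism $\mathfrak p_k\to\operatorname{Der}M$, with values in linear derivations, given by the following formulas.*

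*(A) For $h\in\mathfrak h$, $1\le i<k$ and $1\le j\le k$,*
$$hg_4=-\varepsilon_0(h)g_4,\qquad hg_7=-2\varepsilon_0(h)g_7,\qquad e_ig_n=f_ig_n=0,$$
$$\begin{aligned}
hw_j&=-\varepsilon_j(h)w_j,\qquad&[h,s_j]&=\varepsilon_j(h)s_j,\\
e_iw_j&=\delta_{ij}w_{i+1},&[e_i,s_j]&=-\delta_{i+1,j}s_i,\\
f_iw_j&=\delta_{i+1,j}w_i,&[f_i,s_j]&=-\delta_{ij}s_{i+1}.
\end{aligned}$$

*(B) For $\{i,j,l\}=\{1,2,3\}$,*
$$e_k(s_is_jg_4)=\operatorname{sgn}(i,j,l)\,w_l,\qquad e_k(s_1s_2s_3g_7)=g_4.$$
*The operator $e_k$ kills $W^*$ and all other $s_Ig_n$ with $I\subseteq\{1,2,3\}$. It commutes with $s_4,\dots,s_k$.*

These formulas determine each operator on all of $V$. It therefore suffices to construct an action that satisfies them.

## 3. The action

We use the same letters for the generators of $\mathfrak p_k$ and the operators assigned to them.

### Step 1. The Levi factor acts by naturality

The group $GL(W)$ acts naturally on $V$, fixing $g_4$ and $g_7$. Let $t\in\mathbb R^\times$ act on the three summands of $V$ by $1,t,t^2$. The equations (1) do not depend on the basis of $W$, because $\sum w_i\otimes s_i$ does not. They are also homogeneous under the rescaling. So $GL(W)\times\mathbb R^\times$ acts by automorphisms of $(M,d)$.

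Differentiating gives a Lie algebra of linear derivations
$$\mathfrak l=\mathfrak{gl}(W)\oplus\mathbb RZ\ \subset\ \operatorname{Der}M.$$
Here $Z$ acts on the three summands by $0,1,2$. The matrix units satisfy
$$E_{ab}\,g_n=0,\qquad E_{ab}\,w_j=-\delta_{aj}w_b,\qquad[E_{ab},s_j]=\delta_{bj}s_a.$$
Set
$$h_0=Z,\qquad h_j=E_{jj}\quad(1\le j\le k),\qquad e_i=-E_{i,i+1},\quad f_i=-E_{i+1,i}\quad(1\le i<k).$$
This gives the formulas (A). The relations (R1) among these operators are the usual identities for matrix units.

### Step 2. The generator $e_k$ is inner

Let $V^1$ be the degree-one part of $V$. For $\xi\in(V^1)^*$, let $\iota_\xi$ be the derivation of degree $-1$ that equals $\xi$ on $V^1$ and kills the generators of higher degree. Put
$$L_\xi=[d,\iota_\xi]=d\iota_\xi+\iota_\xi d.$$
Since $d^2=0$, we have $L_\xi\in\operatorname{Der}M$. For $v\in V$, the element $\iota_\xi v$ is a scalar and $dv$ is quadratic. Hence $L_\xi v=\iota_\xi dv\in V$, so $L_\xi$ is linear.

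Let $u=s_1s_2s_3g_4\in V^1$. Let $u^*$ be the corresponding dual basis vector, so that $\iota_{u^*}=\partial/\partial u$. Define
$$e_k=L_{u^*}.$$
Thus $e_kv$ is the coefficient of $u$ in $dv$. In particular, $e_kw_j=0$.

For $I\subseteq\{1,2,3\}$, formula (2) shows that $u$ occurs in $d(s_Ig_n)$ in just two ways:

- $\tau(s_is_jg_4)$ contains the term $w_l\,s_ls_is_jg_4=\operatorname{sgn}(i,j,l)\,u\,w_l$, where $\{i,j,l\}=\{1,2,3\}$;
- $d_0(s_1s_2s_3g_7)=\frac12s_1s_2s_3(g_4^2)$ contains the term $u\,g_4$.

For $l\ge4$, no element of $s_lV$ has a $u$-component, so $[\iota_{u^*},s_l]=0$. Since also $[d,s_l]=0$, the Jacobi identity gives $[e_k,s_l]=0$. This proves (B).

### Step 3. One inequality gives the remaining relations

Let $D\in\operatorname{Der}M$ be linear. Evaluating on $V$ gives $[D,\iota_\xi]=-\iota_{\xi\circ D}$. Since $D$ commutes with $d$,
$$[D,L_\xi]=-L_{\xi\circ D}.\tag{3}$$
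Therefore
$$\mathfrak q=\mathfrak l+\{L_\xi:\xi\in(V^1)^*\}$$
is a Lie algebra. It contains all our operators.

We list its weights under $\operatorname{ad}\mathfrak h$. Write $\varepsilon_I=\sum_{i\in I}\varepsilon_i$. The basis of $V^1$ consists of the $s_Ig_4$ with $|I|=3$ and the $s_Jg_7$ with $|J|=6$. By (A), their weights are $\varepsilon_I-\varepsilon_0$ and $\varepsilon_J-2\varepsilon_0$. By (3), the operators $L_\xi$ attached to the dual basis have the opposite weights. So $\mathfrak q$ is spanned by the following weight vectors.

| Vector | Weight $\lambda$ | $(\lambda,\lambda)$ |
|---|---|---|
| $Z$ and $E_{aa}$ | $0$ | $0$ |
| $E_{ab}$ with $a\ne b$ | $\varepsilon_a-\varepsilon_b$ | $2$ |
| $L_{(s_Ig_4)^*}$ | $\varepsilon_0-\varepsilon_I$ | $-1+3=2$ |
| $L_{(s_Jg_7)^*}$ | $2\varepsilon_0-\varepsilon_J$ | $-4+6=2$ |

In particular, $e_k$ has weight $\alpha_k$. This completes the relations (R1) that do not involve $f_k$.

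Now take any relation (R2) that does not involve $f_k$. Its left side is an element of $\mathfrak q$ of weight
$$\lambda=\alpha_i-\alpha_j\qquad\text{or}\qquad\lambda=\pm\big((1-c_{ij})\alpha_i+\alpha_j\big).$$
In either case,
$$(\lambda,\lambda)=4-2c_{ij}\ge4.$$
The table contains no such weight, so the left side is zero.

### Step 4. These relations present $\mathfrak p_k$

We use the standard triangular decomposition [K, Theorems 1.2 and 9.11]:
$$\mathfrak g_k=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+.$$
Here $\mathfrak n_+$ is presented by the $e_i$ and their Serre relations, and $\mathfrak n_-$ by the $f_i$ and theirs. (The statement over $\mathbb C$ implies the one over $\mathbb R$. For $k\ne9$, our $\mathfrak g_k$ differs from the algebra in [K] only by a central direct summand contained in $\mathfrak h$.)

Let $\tilde{\mathfrak p}$ be defined by the generators and relations of $\mathfrak g_k$ that do not involve $f_k$. Let $\tilde{\mathfrak n}_+$ and $\tilde{\mathfrak n}_-$ be its subalgebras generated by the $e$'s and by the $f$'s. Induction on bracket length shows that $\tilde{\mathfrak n}_-+\mathfrak h+\tilde{\mathfrak n}_+$ is stable under bracketing with each generator. It therefore equals $\tilde{\mathfrak p}$.

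The surjection $\tilde{\mathfrak p}\to\mathfrak p_k$ sends these three pieces into $\mathfrak n_-$, $\mathfrak h$ and $\mathfrak n_+$. It is injective on each piece:

- on $\mathfrak h$ it is the identity;
- on $\tilde{\mathfrak n}_+$ it has the left inverse $e_i\mapsto e_i$;
- on $\tilde{\mathfrak n}_-$ it has the left inverse $f_i\mapsto f_i$ for $i<k$, $f_k\mapsto0$.

Hence $\tilde{\mathfrak p}\cong\mathfrak p_k$, and Steps 1–3 give the required action. ∎

For $k\le2$, the algebra called $\mathfrak g_k$ in [SV] is $\mathfrak l$ itself. So Step 1 also proves their small-rank result [SV, Theorem 5.1].

**Corollary 2.** *Grade $\mathfrak p_k$ by giving $e_k$ level $1$ and the other generators level $0$. Every element of positive level acts by a derivation $[d,\iota_\xi]$, and hence acts as zero on $H^*(M)$. Every element of level at least $3$ acts as zero on $M$.*

*Proof.* The level is the eigenvalue of $\operatorname{ad}(-h_0)$. By the table, this eigenvalue is $0$ on $\mathfrak l$, and is $1$ or $2$ on the listed $L_\xi$. ∎

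## 4. The algebra $M$ is the minimal model

This section proves the first assertion of Theorem 1 and is independent of Section 3. The algebra $M$ is defined over $\mathbb Q$, so we work over $\mathbb Q$ and extend scalars at the end.

Put $T=T^k$ and $F=\mathrm{Map}^0(T,S^4)$, with action $(\ell\cdot t)(x)=\ell(tx)$. Let
$$Y=(F\times ET)/T=\mathcal T^kS^4.$$
The minimal model of $S^4$ is the algebra $M_0$ on $g_4,g_7$ with differential $d_0$. The models of $BT$ and $T$ are $\mathbb Q[w]=\mathbb Q[w_1,\dots,w_k]$ and $\Theta=\Lambda(\theta_1,\dots,\theta_k)$, where $\theta_i$ transgresses to $w_i$. A bar denotes reduction modulo the ideal $(w)=(w_1,\dots,w_k)$.

We use four classical facts.

**(F1) The non-equivariant mapping space** ([H, BS]; see [BM] for the evaluation map). Let $B$ be free on symbols $x_{n,I}$ of degree $n-|I|>0$. Give it the unique differential for which
$$M_0\to\Theta\otimes B,\qquad g_n\mapsto\sum_{|I|<n}\theta_I\,x_{n,I}$$
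is a chain map. Then $B$ is a Sullivan model of $F$, and this map represents evaluation $T\times F\to S^4$.

**(F2) Fibrations** [FHT, §15]. Consider a fibration with connected fibre over a simply connected base of finite type. Let $C$ and $B$ be given minimal models of the base and fibre. Then the total space has a Sullivan model $(C\otimes B,d')$ for which $C\to C\otimes B\to B$ are chain maps representing the projection and the fibre inclusion.

**(F3) Torus bundles** [FOT, §2.5]. Suppose a principal $T$-bundle has base model $N$ and Chern classes represented by $w_i\in N$. Then its total space has model $\Theta\otimes N$, with differential extended by $\theta_i\mapsto w_i$. The $\theta_i$ are represented by pullbacks of transgression forms on $ET$.

**(F4) Homotopy lifting** [BG]. A surjection of commutative dg algebras has the homotopy lifting property for maps out of a Sullivan algebra.

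### An exponential formula

Extend $d$ to $\Theta\otimes M$ by $d\theta_i=w_i$, and set $s_j\theta_i=0$. The derivation $\sigma=\sum\theta_is_i$ is nilpotent of degree zero. It satisfies $[d,\sigma]=\tau$ and $[\tau,\sigma]=0$. Hence
$$d\,e^{-\sigma}=e^{-\sigma}(d-\tau).$$
Since $d-\tau=d_0$ on $M_0$, the algebra automorphism $e^{-\sigma}$ restricts to a dg algebra map
$$\Phi:M_0\to\Theta\otimes M,\qquad\Phi(g_n)=\sum_I\pm\,\theta_I\,s_Ig_n.\tag{4}$$
The values of the signs will not matter. Reduce modulo $(w)$ and apply (F1) with $x_{n,I}=\pm s_Ig_n$. This shows that $\bar M$ is the minimal model of $F$ and that $\bar\Phi$ represents evaluation.

### The corresponding map of spaces

Apply (F2) to $F\to Y\to BT$. It gives a model $N=(\mathbb Q[w]\otimes\bar M,d')$ of $Y$. Thus $N$ has the same underlying graded algebra as $M$, with $d'w_i=0$ and $d'\equiv d$ modulo $(w)$. We show that $M\cong N$.

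By (F3), the total space of $F\times ET\to Y$ has model $\Theta\otimes N$, with $d'\theta_i=w_i$. Let $z_0\in ET$ lie over the base point of $BT$. Over the fibre $F\subset Y$, this bundle is trivialized by
$$j:T\times F\to F\times ET,\qquad j(t,\ell)=(\ell\cdot t,\ z_0\cdot t).$$
The map $j$ covers the inclusion $F\subset Y$ and restricts the transgression forms to the generators of the model of $T$. So it is represented by reduction modulo $(w)$, that is, by $\Theta\otimes N\to\Theta\otimes\bar M$.

Let $\phi:M_0\to\Theta\otimes N$ represent the map
$$F\times ET\to S^4,\qquad(\ell,z)\mapsto\ell(1).$$
The composite of this map with $j$ is evaluation. Hence $\bar\phi$ is homotopic to $\bar\Phi$. By (F4), we may choose $\phi$ so that $\bar\phi=\bar\Phi$.

### Comparing coefficients

Write $\phi(g_n)=\sum_I\pm\,\theta_I\,y_{n,I}$, with the signs of (4). Then $y_{n,I}\equiv s_Ig_n$ modulo $(w)$. In particular, $y_{n,I}=0$ for $|I|\ge n$, because $(w)$ begins in degree $2$.

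Define a map of graded algebras
$$\psi:M\to N,\qquad w_i\mapsto w_i,\qquad s_Ig_n\mapsto y_{n,I}.$$
It fixes the $w_i$ and is the identity modulo $(w)$, so it is surjective by induction on degree. Since $M$ and $N$ have the same finite dimension in each degree, it is bijective.

Both $\Phi$ and $\phi=(1\otimes\psi)\Phi$ are chain maps. Therefore
$$0=\big(d'(1\otimes\psi)-(1\otimes\psi)d\big)\Phi(g_n)=\sum_I\pm\,\theta_I\,(d'\psi-\psi d)(s_Ig_n).$$
The terms in which $\theta_I$ is differentiated cancel because $\psi$ fixes the $w_i$. The $\theta_I$ form a basis of $\Theta$, so $d'\psi=\psi d$ on each $s_Ig_n$. Both sides vanish on the $w_i$.

Thus $\psi$ is an isomorphism of dg algebras. Since $M$ is a minimal Sullivan algebra, it is the minimal model of $\mathcal T^kS^4$. This completes the proof of Theorem 1. ∎
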